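\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{defn}{Definition}[section]
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{cor}[defn]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[defn]{Remark}
\newtheorem{question}[defn]{Question}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\GSp}{\operatorname{GSp}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\lsp}{\mathfrak{sp}}

\begin{document}

\title{Minimal Galois Images and Theta Characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Abelian Varieties, Galois Representations, Profinite Groups, Theta Characteristics.}
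\subjclass[2020]{Primary: 11G10, Secondary: 11F80, 11G05, 20E18.}

\begin{abstract}
The $S$-adic Galois image of an abelian variety is \emph{minimal} if the cyclotomic character maps it onto $\Z_S^\times$ and maps none of its proper closed subgroups onto $\Z_S^\times$. Daniels and Rouse conjectured that a minimal open subgroup of $\GL_2(\Z_2)$ never contains $-I$, and asked whether a CM elliptic curve can have minimal image when $S$ contains an odd prime. We treat both problems in every dimension. If $g$ is odd, we show that a minimal subgroup of $\GSp_{2g}(\Z_2)$ that fixes a theta characteristic and contains $-I$ has dimension at most $2$. The case $g=1$ gives the conjecture. We construct open examples showing that neither the parity condition nor the theta characteristic can be dropped. We also show that a minimal image forces $S=\{2\}$ for every nonzero abelian variety over a number field, and we determine when the minimal image of a CM elliptic curve contains $-I$.
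\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $A$ be an abelian variety of dimension $g\geq 1$ over a number field $K$, and let $S$ be a nonempty set of primes. Write $\Z_S=\prod_{p\in S}\Z_p$, and let $G_{A,S}$ be the image of $\Gal(\overline K/K)$ acting on $\prod_{p\in S}T_pA$. Because of the Weil pairing, the cyclotomic character factors through a homomorphism
\[
\chi\colon G_{A,S}\to \Z_S^\times .
\]
When $A$ is principally polarized, $G_{A,S}$ is a closed subgroup of $\GSp_{2g}(\Z_S)$ and $\chi$ is the restriction of the multiplier $\nu$. For $g=1$ the multiplier is the determinant.

Daniels and Rouse \cite{DR} studied the images that are as small as the surjectivity of $\chi$ allows. Their groups have finite index by definition. We will say explicitly when a group is open.

\begin{defn}\label{def:min}
A closed subgroup $H\subseteq\GSp_{2g}(\Z_S)$ is {\bfseries minimal} if $H$ is the only closed subgroup $M\subseteq H$ with $\nu(M)=\Z_S^\times$, and it does have this property.
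\end{defn}

For finite $S$, it is shown in \cite{DR} that minimal open subgroups can exist only when $S=\{2\}$, and that $\GL_2(\Z_2)$ has many of them. Two problems were left open there. The first came from a computer search that produced $7652$ minimal subgroups of $\GL_2(\Z_2)$, none containing $-I$. It led to the conjecture \cite[Section 5.1]{DR} that no minimal open subgroup contains $-I$. The second \cite[Section 3.2]{DR} asks whether odd primes can occur for CM elliptic curves, whose images are not open.

A few examples show what a solution has to account for.

\subsection{First Examples}\label{sub:ex}

A closed subgroup of $\GSp_{2g}(\Z_2)$ with surjective multiplier is minimal exactly when it is a pro-$2$ group on two generators (Lemma~\ref{lem:frattini}). So examples are easy to write down. Let
\[
x=\begin{pmatrix}1&2\\2&-1\end{pmatrix},\qquad y=\begin{pmatrix}1&1\\2&-1\end{pmatrix}.
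\]
Both matrices are upper triangular modulo $2$, and their determinants $-5$ and $-3$ generate $\Z_2^\times$ topologically. Hence they generate a minimal subgroup of $\GL_2(\Z_2)$. Since $x^2=5I$ and $y^2=3I$, this group contains every scalar, including $-I$. It normalizes a Cartan subgroup, so it is not open. Any proof of the conjecture must therefore use the size of the group.

Next suppose that $g$ is even, and choose $M\in\GL_g(\Z)$ with $M^2=-I$. Then
\begin{equation}\label{eq:a}
a_0=\begin{pmatrix}M&0\\0&-(M^{T})^{-1}\end{pmatrix}\quad\text{satisfies}\quad \nu(a_0)=-1,\quad a_0^2=-I .
\end{equation}
So $a_0$ can serve as one of the two generators of a minimal group, and that group contains $-I$. This suggests that the parity of $g$ matters.

\subsection{Statement of results and outline}

By a \emph{theta characteristic} we mean a quadratic form $q\colon\F_2^{2g}\to\F_2$ whose associated bilinear form is the symplectic form modulo $2$. Our first main result identifies the obstruction to containing $-I$.

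\begin{thm}\label{thm:odd}
Let $g$ be odd, and let $H\subseteq\GSp_{2g}(\Z_2)$ be a minimal closed subgroup that fixes a theta characteristic. If $-I\in H$, then $H/\{\pm I\}$ has a procyclic normal subgroup with procyclic quotient. In particular, $\dim H\leq 2$.
\end{thm}

All of $\GL_2(\F_2)$ fixes the form $x^2+xy+y^2$, so the case $g=1$ proves the conjecture of Daniels and Rouse. For abelian varieties we get the following.

\begin{cor}\label{cor:AV}
Let $A/K$ be an abelian variety of odd dimension with a principal polarization given by a symmetric line bundle whose class is Galois invariant. For instance, $A$ may be an elliptic curve or the Jacobian of a hyperelliptic curve of odd genus. If $G_{A,\{2\}}$ is minimal and contains $-I$, then $A$ is isogenous over $\overline K$ to a power of a CM elliptic curve.
\end{cor}

Both hypotheses of Theorem~\ref{thm:odd} are needed.

\begin{thm}\label{thm:sharp}
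\begin{enumerate}
\item For every even $g$, there is a minimal open subgroup of $\GSp_{2g}(\Z_2)$ that fixes a theta characteristic and contains $-I$.
\item For infinitely many odd $g$, there is a minimal open subgroup of $\GSp_{2g}(\Z_2)$ that contains $-I$.
\end{enumerate}
\end{thm}

Our next result answers the question about odd primes in the negative. It assumes nothing about the endomorphisms of $A$, the finiteness of $S$, or the surjectivity of $\chi$.

\begin{thm}\label{thm:S}
Let $A\neq 0$ be an abelian variety over a number field $K$, and let $S$ be a nonempty set of primes. If $\chi(M)\neq\chi(G_{A,S})$ for every proper closed subgroup $M$ of $G_{A,S}$, then $S=\{2\}$.
\end{thm}

Finally, for $g=1$ we determine when the exception in Corollary~\ref{cor:AV} occurs.

\begin{prop}\label{prop:CM}
Let $E/K$ be an elliptic curve with CM over $\overline K$ by an order in the imaginary quadratic field $k$, and suppose that $G_{E,\{2\}}$ is minimal. Then $-I\in G_{E,\{2\}}$ if and only if $Kk=K(\sqrt2)$. This case does occur.
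\end{prop}

These results concern minimal images only, and we make no progress on the general problem of classifying Galois images. We also do not determine all odd $g$ for which the conclusion of Theorem~\ref{thm:sharp}(2) holds (see Question~\ref{q:3}).

Section~\ref{sec:back} collects background. In Section~\ref{sec:odd} we prove Theorem~\ref{thm:odd} and Corollary~\ref{cor:AV}. The idea is that the multiplier of Riemann's theta function forces $-I$ to involve the commutator of the two generators, and one relation of that shape makes a pro-$2$ group metacyclic. We prove Theorem~\ref{thm:sharp} in Section~\ref{sec:sharp}, Theorem~\ref{thm:S} in Section~\ref{sec:S}, and Proposition~\ref{prop:CM} in Section~\ref{sec:CM}.

\section{Background}\label{sec:back}

Here we fix notation and record the facts that we will use. For pro-$p$ groups and $p$-adic Lie groups we refer to \cite{DDMS}.

\subsection{Profinite Groups}

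Subgroups of profinite groups are closed, homomorphisms are continuous, and generation is topological. We write $[u,v]=u^{-1}v^{-1}uv$ and $u^v=v^{-1}uv$. For a pro-$2$ group $G$, we let $G'$ be its commutator subgroup, $\gamma_n(G)$ its lower central series, and $\Phi(G)=G^2G'$ its Frattini subgroup. We also put
\[
G_3=\Phi(G)^2\,[\Phi(G),G].
\]
If $G=\langle a,b\rangle$, then $\Phi(G)/G_3$ is an $\F_2$-vector space spanned by $a^2$, $b^2$ and $[a,b]$.

The following lemma is essentially contained in \cite[Sections 3 and 4]{DR}.

\begin{lemma}\label{lem:frattini}
Let $\chi\colon G\to Z$ be a surjection of profinite groups with $Z$ abelian.
\begin{enumerate}
\item If no proper subgroup of $G$ maps onto $Z$, then $G$ is the product of its Sylow subgroups, and every homomorphism $G\to\Z/p\Z$ factors through $\chi$.
\item Let $Z=\Z_2^\times$. Then no proper subgroup of $G$ maps onto $Z$ if and only if $G$ is a pro-$2$ group on two generators.
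\end{enumerate}
\end{lemma}

\begin{proof}
(1) A maximal open subgroup $M$ has $M\ker\chi\neq G$. So it contains $\ker\chi$, and it is normal. This gives the second claim. It also shows that every finite quotient of $G$ is nilpotent, which gives the first.

(2) Suppose that no proper subgroup maps onto $Z$. By (1), the Sylow subgroup for an odd prime $p$ has no quotient $\Z/p\Z$, so it is trivial. Any lifts of $-1$ and $5$ generate $G$. Conversely, if $G$ is pro-$2$ on two generators, then $G/\Phi(G)\to Z/Z^2$ is an isomorphism. A subgroup that maps onto $Z$ then maps onto $G/\Phi(G)$, and so it equals $G$.
\end{proof}

\subsection{Symplectic Groups}

Let $V=\Q_2^{2g}$ have the symplectic basis $e_1,\dots,e_g,f_1,\dots,f_g$, with pairing $(\ ,\ )$. Let $P_i$ be the plane spanned by $e_i$ and $f_i$. We put
\[
c=\diag(I_g,-I_g),\qquad d=\diag(I_g,5I_g),
\]
so that $\nu(c)=-1$ and $\nu(d)=5$. We identify $\lsp(V)$ with $\operatorname{Sym}^2V$. The diagonal matrices in $\lsp(V)$ are then spanned by the $e_if_i$, and the other monomials are root vectors.

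\begin{lemma}\label{lem:lie}
Let $\mathfrak h\subseteq\lsp(V)$ be a Lie subalgebra containing every $\lsp(P_i)$. Then $\mathfrak h=\bigoplus_s\lsp(W_s)$ for a decomposition $V=\bigoplus_sW_s$ in which each $W_s$ is a sum of some of the $P_i$. An element of $\GSp(V)$ that normalizes $\mathfrak h$ permutes the $W_s$.
\end{lemma}

\begin{proof}
As a module over $\bigoplus\lsp(P_i)$, the algebra $\lsp(V)$ is the direct sum of the pairwise non-isomorphic simple modules $\lsp(P_i)$ and $P_iP_j$ with $i<j$. So $\mathfrak h$ is a sum of some of them. For distinct $i,j,l$ we have $[P_iP_j,P_jP_l]=P_iP_l$. Hence the condition $P_iP_j\subseteq\mathfrak h$ is an equivalence relation, and its classes give the $W_s$. These are the isotypic components of $V$ under $\mathfrak h$, so the normalizer permutes them.
\end{proof}

Theta characteristics form two orbits under $\Sp_{2g}(\Z_2)$. They are distinguished by the Arf invariant, which is additive in orthogonal sums. The form $q_0(x,y)=x\cdot y$ has invariant $0$, and the form $x^2+xy+y^2$ on $\F_2^2$ has invariant $1$. We write $\Gamma_q$ for the stabilizer of $q$ in $\GSp_{2g}(\Z_2)$.

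\subsection{Abelian Varieties}

Ribet \cite{Ribet} proved that an abelian variety over a number field $K$ has only finitely many torsion points over the field obtained by adjoining all roots of unity to $K$. This has the following well-known consequence.

\begin{lemma}\label{lem:dim}
If $A\neq0$, then the $p$-adic Lie group $G_{A,\{p\}}$ has dimension at least $2$.
\end{lemma}

\begin{proof}
Otherwise $\chi$ has finite kernel on $G_{A,\{p\}}$. Then $K(A[p^\infty])=K'(\mu_{p^\infty})$ for some number field $K'\supseteq K$, which contradicts Ribet's theorem over $K'$.
\end{proof}

\section{A theta characteristic keeps $-I$ out}\label{sec:odd}

We start by constructing a dihedral quotient of $\Gamma_q$. Let $\Gamma(n)\subseteq\Sp_{2g}(\Z)$ be the principal congruence subgroup, and let $\Gamma(1,2)=\Sp_{2g}(\Z)\cap\Gamma_{q_0}$. For $Z$ in the Siegel upper half space, put
\[
\Theta(Z)=\sum_{n\in\Z^g}\exp(\pi i\,n^TZn).
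\]
We need the classical functional equation.

\begin{thm}{\rm \cite[Chapter II, Section 5]{Tata}}\label{thm:theta}
There is a character $\lambda\colon\Gamma(1,2)\to\mu_4$, trivial on $\Gamma(4)$, such that
\[
\Theta(\gamma Z)^2=\lambda(\gamma)\det(CZ+D)\,\Theta(Z)^2\qquad\text{for all }\gamma=\begin{pmatrix}A&B\\C&D\end{pmatrix}\in\Gamma(1,2).
\]
\end{thm}

This character was studied by Igusa \cite{Igusa} and by Johnson and Millson \cite{JM}. We extend it to similitudes. Let $\mathcal D=\mu_4\rtimes\{\pm1\}$ be the dihedral group of order $8$. Every element of $\mathcal D$ outside $\mu_4$ has order $2$.

\begin{prop}\label{prop:theta}
For each theta characteristic $q$ there is a homomorphism $\vartheta\colon\Gamma_q\to\mathcal D$ such that
\begin{enumerate}
\item $\vartheta(\gamma)\in\mu_4$ if and only if $\nu(\gamma)\equiv1\pmod 4$, and
\item $\vartheta(-I)=(-1)^g\in\mu_4$.
\end{enumerate}
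\end{prop}

\begin{proof}
First suppose that $q$ has Arf invariant $0$. After conjugating, we may take $q=q_0$. For $\gamma\in\Gamma(1,2)$ we have
\[
(c\gamma c)(-\overline Z)=-\overline{\gamma Z},\qquad \Theta(-\overline Z)=\overline{\Theta(Z)}.
\]
So taking complex conjugates in Theorem~\ref{thm:theta} gives $\lambda(c\gamma c)=\lambda(\gamma)^{-1}$. The reduction map $\Sp_{2g}(\Z)\to\Sp_{2g}(\Z/4\Z)$ is surjective. Hence the image of $\Gamma_{q_0}$ modulo $4$ is $\bigl(\Gamma(1,2)/\Gamma(4)\bigr)\rtimes\langle c\rangle$, and
\[
\vartheta(\gamma c^e)=(\lambda(\gamma),(-1)^e)
\]
defines a homomorphism that satisfies (1).

Next we check Igusa's formula
\begin{equation}\label{eq:igusa}
\lambda(\gamma)=(-1)^{\tr(D-I)/2}\qquad\text{for }\gamma\in\Gamma(2).
\end{equation}
Both sides are characters of $\Gamma(2)/\Gamma(4)$. This group is generated by the matrices
\[
\begin{pmatrix}I&2B\\0&I\end{pmatrix},\qquad\begin{pmatrix}I&0\\2B&I\end{pmatrix},\qquad\begin{pmatrix}(D^{T})^{-1}&0\\0&D\end{pmatrix},
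\]
with $B$ symmetric and with $D\in\GL_g(\Z)$ congruent to $I$ modulo $2$. Matrices of the first kind fix $\Theta$, so they have $\lambda=1$. Those of the second kind are conjugate in $\Gamma(1,2)$ to those of the first. Those of the third kind also fix $\Theta$, so they have $\lambda=\det D$, and $\det D\equiv1+\tr(D-I)\pmod4$. This proves \eqref{eq:igusa}, and (2) follows.

Now suppose that $q$ has Arf invariant $1$. Let $L=\Z_2^{2g}\oplus\Z_2^2$, with the theta characteristic $q'=q\oplus(x^2+xy+y^2)$. This has Arf invariant $0$, so we may choose a symplectic basis of $L$ in which $q'=q_0$. The homomorphism
\[
j\colon\Gamma_q\to\Gamma_{q'},\qquad j(\gamma)=\gamma\oplus\diag(1,\nu(\gamma)),
\]
preserves multipliers, so $\vartheta\circ j$ satisfies (1). We have $j(-I)=I-2\pi$, where $\pi$ is the orthogonal projection onto $\Z_2^{2g}$. Since $\pi$ is self-adjoint, its two diagonal blocks in any symplectic basis are transposes of each other. Each therefore has trace $g$, and \eqref{eq:igusa} gives $\vartheta(j(-I))=(-1)^g$.
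\end{proof}

The second ingredient is a statement about pro-$2$ groups. It is a form of Blackburn's criterion for a $p$-group to be metacyclic \cite{Blackburn}, and it can also be read as the solvability of Demushkin groups of rank two \cite{Labute}. We give a direct proof.

\begin{lemma}\label{lem:meta}
Let $G=\langle a,b\rangle$ be a pro-$2$ group, and suppose that $[a,b]\in a^{2i}G_3$ for some integer $i$. Then $G$ has a procyclic normal subgroup with procyclic quotient.
\end{lemma}

\begin{proof}
Let $N=\Phi(G')\gamma_3(G)$ and $w=[a,b]$. In $G/N$, the element $w$ is central of order at most $2$, and all squares are central. So the image of $G_3$ is generated by $a^4$ and $b^4$, and the hypothesis gives
\[
w\equiv a^{2s}b^{2t}\pmod N\qquad\text{with } s\in\Z_2,\ t\in2\Z_2 .
\]
If $s=t=0$, then $G'=\Phi(G')[G',G]$. In this case $G'=1$ and we are done.

Otherwise write $(s,t)=2^r(s',t')$, where $s'$ or $t'$ is a unit. Put $x=a^{s'}b^{t'}$ and $y=x^{2^{r+1}}$. Modulo $N$ we have $x^2\equiv a^{2s'}b^{2t'}w^{s't'}$. Since $t$ is even,
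\[
y\equiv a^{2s}b^{2t}w^{s't}\equiv w\pmod N .
\]
Thus $y\in G'$ and $G'=\langle y\rangle N$.

Let $Q=G/\Phi(G')\gamma_4(G)$. Then $Q'$ has exponent dividing $2$, the subgroup $\gamma_3(Q)$ is central, and $Q'=\langle y\rangle\gamma_3(Q)$. Since $y$ is a power of $x$, the element $x$ centralizes $Q'$. For every $z\in Q$ we therefore get
\[
[x^2,z]=[x,z]^x[x,z]=[x,z]^2=1.
\]
So $y$ is central in $Q$. Hence $Q'$ is central and $\gamma_3(Q)=1$.

This says that $\gamma_3=\gamma_4$ in the pro-$2$ group $G/\Phi(G')$, so both are trivial there. Thus $N=\Phi(G')$, and it follows that $G'=\langle y\rangle$. Now $\langle x\rangle$ contains $G'$, so it is normal. The quotient is generated by $b$ if $s'$ is a unit, and by $a$ if $t'$ is a unit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:odd}]
Say $H\subseteq\Gamma_q$. Choose $a,b\in H$ with $\nu(a)=-1$ and $\nu(b)=5$. Minimality gives $H=\langle a,b\rangle$, and $H$ is pro-$2$ by Lemma~\ref{lem:frattini}. The kernel of $\nu$ on $H$ lies in $\Phi(H)$. So $-I\in\Phi(H)$, and we can write
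\begin{equation}\label{eq:rel}
-I=a^{2i}\,b^{2j}\,[a,b]^k\,h,\qquad i,j,k\in\{0,1\},\quad h\in H_3 .
\end{equation}

First apply $\nu$ to \eqref{eq:rel}. Since $\nu(H_3)=(\Z_2^\times)^4=1+16\Z_2$, we get $25^j\equiv1\pmod{16}$. Hence $j=0$.

Next apply the homomorphism $\vartheta$ of Proposition~\ref{prop:theta}. The Frattini subgroup of $\mathcal D$ is central of order $2$, so $\vartheta(h)=1$. Since $\vartheta(a)\notin\mu_4$, we have $\vartheta(a)^2=1$. Since $g$ is odd, $\vartheta(-I)\neq1$. Hence $k=1$.

In $G=H/\{\pm I\}$, equation \eqref{eq:rel} now says that $[a,b]\in a^{-2i}G_3$. Lemma~\ref{lem:meta} finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:AV}]
A symmetric line bundle $\mathcal L$ defining the polarization gives a quadratic form $e_*^{\mathcal L}$ on $A[2]$ that refines the Weil pairing \cite[Section 2]{Mumford}. This form is Galois invariant when the class of $\mathcal L$ is. For a hyperelliptic curve of odd genus $g$, the hyperelliptic class multiplied by $(g-1)/2$ is a Galois invariant half of the canonical class, and it gives such a bundle.

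By Theorem~\ref{thm:odd}, the Lie algebra of $G_{A,\{2\}}$ has dimension at most $2$. By Faltings \cite{Faltings}, it acts semisimply and its commutant is $\operatorname{End}(A_{\overline K})\otimes\Q_2$. So it is abelian, and $A_{\overline K}$ has complex multiplication. For CM abelian varieties, the Mumford--Tate group $T$ has the same dimension as the Galois image \cite{Pohlmann}. So $T_\R$ is the torus $(\R+\R J)^\times$, where $J$ is the complex structure on $H_1(A(\mathbb C),\R)$. The $\Q$-span of $T(\Q)$ is then an imaginary quadratic field $k$ with $J\in k\otimes\R$. A $k$-basis of $H_1(A(\mathbb C),\Q)$ splits this Hodge structure into $g$ copies of that of an elliptic curve with CM by $k$.
\end{proof}

\begin{remark}
The same parity appears in a theorem of Shimura \cite{Shimura}: a generic polarized abelian variety has a model over its field of moduli in odd dimension, but not in even dimension. There too, the question is whether an extension by $\{\pm1\}$ splits.
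\end{remark}

\section{Both hypotheses are needed}\label{sec:sharp}

\subsection{Even dimension}

We complete a conjugate of the matrix $a_0$ in \eqref{eq:a} to a pair that generates an open subgroup.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(1)]
Let $v\neq w$ be two vectors of the standard basis. Since $a_0^2=-I$, the vectors $v$ and $a_0v$ are independent over $\Q_2$. So there is a vector $w'\notin\Q_2v$ with $(v,w')=(v,w)$ and $(a_0v,w')\neq0$. By Witt's theorem, the function $u\mapsto(ua_0u^{-1}v,w)$ is therefore not identically zero on $\Sp(V)$. Open subgroups are Zariski dense in this irreducible group. Hence we can choose $u\in\Sp_{2g}(\Z_2)$ with $u\equiv I\pmod2$ such that $a=ua_0u^{-1}$ satisfies
\begin{equation}\label{eq:generic}
(av,w)\neq0\qquad\text{for all distinct basis vectors }v,w.
\end{equation}

Let $\ell_1,\dots,\ell_g$ be distinct primes greater than $5$, and put
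\[
b=\diag(\ell_1,\dots,\ell_g,5/\ell_1,\dots,5/\ell_g),\qquad H=\langle a,b\rangle .
\]
Modulo $2$, the group $H$ is generated by $a_0$, which has order $2$ and fixes $q_0$. So $H$ is a pro-$2$ subgroup of $\Gamma_{q_0}$. It contains $a^2=-I$, and it is minimal by Lemma~\ref{lem:frattini}.

It remains to show that $H$ is open. The numbers $\ell_1,\dots,\ell_g,5$ are multiplicatively independent, so the Zariski closure of $H$ contains the diagonal torus of $\GSp(V)$. Let $\mathfrak h$ be the intersection of the Lie algebra of this closure with $\lsp(V)$. It is a sum of weight spaces for the torus, and it contains $(ae_i)(af_i)$ for each $i$. By \eqref{eq:generic}, the monomials $e_j^2$ and $f_j^2$ occur in this product whenever $j\neq i$. Since $g\geq2$, it follows that $\mathfrak h$ contains every $\lsp(P_j)$.

Now Lemma~\ref{lem:lie} shows that $ae_1$ lies in a single $W_s$. By \eqref{eq:generic}, this vector has a nonzero component in every $P_j$. So $W_s=V$, and $H$ is Zariski dense in $\GSp(V)$. The $2$-adic Lie algebra of $H$ is therefore an ideal of $\mathfrak{gsp}(V)$. It contains $\log b$, which is neither scalar nor in $\lsp(V)$. So it is all of $\mathfrak{gsp}(V)$, and $H$ is open.
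\end{proof}

\subsection{Odd dimension}

Here we adapt the wreath product construction that B.~H.~Neumann and H.~Neumann \cite{NN} used to embed countable groups in groups with two generators. We begin with a single block $U=\Z_2^{10}$.

Let $\omega_i$ be the weight of $e_i$. Take the positive roots of $\Sp(U)$ to be $2\omega_i$ and $\omega_i\pm\omega_j$ for $i<j$, and write $x_\alpha(t)$ for the usual root elements. We abbreviate $x_{\omega_i-\omega_j}(t)$ to $x_{ij}(t)$. This element acts as $I+tE_{ij}$ on the span of the vectors $e_l$, and dually on the span of the vectors $f_l$. Let $\varepsilon_i$ act by $-1$ on $P_i$ and trivially on the other planes.

Let $y_1,\dots,y_{50}$ be the elements $x_\alpha(1)$ with $\alpha>0$ and $x_\alpha(2)$ with $\alpha<0$, and let $Y$ be the group they generate. Both $Y$ and $Y'$ are open in $\Sp(U)$, because the root spaces generate the perfect Lie algebra $\lsp_{10}$.

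\begin{lemma}\label{lem:block}
The group $Y'$ contains $x_{13}(1)$, $x_{31}(2)$, $x_{41}(2)$ and $\varepsilon_1,\dots,\varepsilon_5$.
\end{lemma}

\begin{proof}
We will use the identity
\begin{equation}\label{eq:square}
\left[\begin{pmatrix}1&1\\0&1\end{pmatrix}\begin{pmatrix}1&0\\-2&1\end{pmatrix}\right]^2=-I .
\end{equation}
Let $(i,j)$ be one of $(1,3),(1,4),(2,4),(3,5)$. Then $x_{ij}(1)=[x_{i,i+1}(1),x_{i+1,j}(1)]$. Also $x_{ji}(2)$ equals $[x_{j5}(1),x_{5i}(2)]$ if $j<5$, and it equals $[x_{j1}(2),x_{1i}(1)]$ if $j=5$. So both elements lie in $Y'$, and \eqref{eq:square} gives $\varepsilon_i\varepsilon_j\in Y'$. These four pairs connect all five indices, so it is enough to show that $\varepsilon_3\in Y'$.

The commutator formulas give
\begin{align*}
[x_{35}(1),x_{\omega_4+\omega_5}(1)]&=x_{\omega_3+\omega_4}(\pm1),\\
[x_{34}(1),x_{2\omega_4}(1)]&=x_{\omega_3+\omega_4}(\pm1)\,x_{2\omega_3}(\pm1),\\
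[x_{13}(1),x_{-\omega_1-\omega_2}(2)]&=x_{-\omega_2-\omega_3}(\pm2),\\
[x_{23}(1),x_{-2\omega_2}(2)]&=x_{-\omega_2-\omega_3}(\pm2)\,x_{-2\omega_3}(\pm2).
\end{align*}
Hence $x_{2\omega_3}(1)$ and $x_{-2\omega_3}(2)$ lie in $Y'$. By \eqref{eq:square}, so does $\varepsilon_3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(2)]
Let $M=2^{51}$, let $N\geq8M$ be a power of $2$, and let $g=5N+1$. Write $\Z_2^{2g}$ as the orthogonal sum of a plane $P_*$ with basis $e_*,f_*$ and of copies $U_t$ of $U$, indexed by $t\in\Z/N\Z$. For $r\in\Sp(U)$, let $r^{(t)}$ act by $r$ on $U_t$ and trivially on the other summands. Let $\sigma$ fix $P_*$ and shift each $U_t$ to $U_{t+1}$.

Put $t_n=M+2^n$ and $T=\{t_1,\dots,t_{50}\}$. This set lies in the interval $(M,2M)$, and the differences $t_n-t_{n'}$ with $n\neq n'$ are distinct. Define
\[
y=\prod_{n=1}^{50}y_n^{(t_n)},\qquad \tau=x_{3*}(1)\,x_{*4}(1),\qquad a=cy,\qquad b=\sigma d\tau ,
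\]
where the indices $3$ and $4$ in $\tau$ refer to the block $U_0$. We claim that $H=\langle a,b\rangle$ has the required properties.

\emph{The group $H$ is minimal.} Filter the span $X$ of all the basis vectors $e$ by their subscripts, in the order $1,2,3,*,4,5$. Modulo $2$, both generators preserve $X$ and this filtration, and they act on the graded pieces through $\langle\sigma\rangle$. This is a $2$-group. Since $X$ is Lagrangian, it follows that $H$ is pro-$2$. We have $\nu(a)=-1$ and $\nu(b)=5$, so Lemma~\ref{lem:frattini} applies.

\emph{The group $H$ contains $Y'$ on each block.} The element $b$ commutes with $c$, and
\begin{equation}\label{eq:shift}
b\,r^{(t)}b^{-1}=(drd^{-1})^{(t+1)}\qquad\text{for }t\neq0 .
\end{equation}
Conjugation by $d$ multiplies the parameter of a root element by a power of $5$. So $d$ normalizes each procyclic group $Y_n=\langle y_n\rangle$, and hence it normalizes $Y$. Let
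\[
R_t=\{r\in Y: r^{(t)}\in H\}.
\]
By \eqref{eq:shift}, the groups $R_t$ are all conjugate under powers of $d$.

The group $H$ contains $z_k=a^{-1}b^kab^{-k}=y^{-1}\cdot b^kyb^{-k}$ for every $k$. By \eqref{eq:shift}, the element $z_{3M}$ is block diagonal. It is supported on $T\cup(T+3M)$, and it acts on $U_{t_n}$ by $y_n^{-1}$. So $Y_n$ normalizes $R_{t_n}$, and therefore it normalizes every $R_t$. Thus each $R_t$ is normal in $Y$.

Now let $n\neq n'$ and $m=t_n-t_{n'}$. The element $b^mz_{5M}b^{-m}$ is block diagonal, with support in $(T+m)\cup(T+m+5M)$. These two sets lie in $(0,3M)$ and $(5M,8M)$. So this support meets $T\cup(T+3M)$ only in $T\cap(T+m)=\{t_n\}$. Taking the commutator with $z_{3M}$ gives
\[
[\,y_n^{-1},\ d^my_{n'}^{-1}d^{-m}\,]\in R_{t_n}.
\]
Hence $Y_n$ and $Y_{n'}$ commute modulo $R_{t_n}$, and so they commute modulo every $R_t$. This proves that $Y'\subseteq R_t$ for all $t$.

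\emph{The group $H$ contains $-I$.} On $X$ we have $\tau e_4=e_4+e_*+e_3$ and $\tau^{-1}=I-E_{3*}-E_{*4}$. Therefore
\begin{align*}
b\,x_{13}(1)^{(0)}b^{-1}&=x_{13}(1)\,x_{1*}(-1),\\
b\,x_{41}(2)^{(0)}b^{-1}&=x_{41}(2)\,x_{31}(2)\,x_{*1}(2),
\end{align*}
where the numerical indices on the right refer to $U_1$. By Lemma~\ref{lem:block}, the group $H$ contains $x_{1*}(1)$ and $x_{*1}(2)$. By \eqref{eq:square}, it contains $\varepsilon_*\varepsilon_1^{(1)}$. It also contains every $\varepsilon_i^{(t)}$, so it contains $-I$.

\emph{The group $H$ is open.} Let $\mathfrak h$ be the Lie algebra of $H\cap\Sp_{2g}(\Z_2)$. It contains the symplectic Lie algebra of each block, and the two root spaces just found. So it contains the symplectic Lie algebra of $P_*\oplus U_1$, and Lemma~\ref{lem:lie} applies. Let $W$ be the summand containing $P_*\oplus U_1$. Since $bP_*\subseteq P_*\oplus U_1$, we have $bW=W$. Since $bU_t=U_{t+1}$ for $t\neq0$, it follows that $W=V$. So $\mathfrak h=\lsp(V)$. As $\nu(H)=\Z_2^\times$, the group $H$ is open.
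\end{proof}

We made no attempt to keep $g$ small in this construction.

\begin{question}\label{q:3}
Does $\GSp_{2g}(\Z_2)$ have a minimal open subgroup containing $-I$ for every odd $g\geq3$? We do not know the answer for $g=3$.
\end{question}

\section{Odd primes never occur}\label{sec:S}

The proof in \cite{DR} uses a full congruence subgroup inside the image. We keep its first step, which is nilpotence, and then count characters of order $p$.

\begin{proof}[Proof of Theorem~\ref{thm:S}]
Let $Z=\chi(G_{A,S})$, which has index at most $[K:\Q]$ in $\Z_S^\times$. Fix $p\in S$. By Lemma~\ref{lem:frattini}, the quotient $G_{A,\{p\}}$ of $G_{A,S}$ is the product of its Sylow subgroups. Its Sylow $p$-subgroup is open, so by Lemma~\ref{lem:dim} it is not procyclic. Therefore
\begin{equation}\label{eq:two}
\dim_{\F_p}\Hom(G_{A,\{p\}},\Z/p\Z)\geq2 .
\end{equation}
By Lemma~\ref{lem:frattini} again, each of these homomorphisms has the form $\psi\circ\chi$ for a unique $\psi\colon Z\to\Z/p\Z$.

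Suppose that $S$ is finite and $S\neq\{2\}$. Let $p$ be its largest element. Then $p$ is odd, and it does not divide $\ell-1$ for any $\ell\in S$. So the Sylow $p$-subgroup of $\Z_S^\times$ is procyclic, and the same holds for $Z$. This contradicts \eqref{eq:two}.

Suppose that $S$ is infinite. Choose an odd $p\in S$ that exceeds $[K:\Q]$ and the residue characteristic of every prime of bad reduction. Then $Z$ contains the Sylow $p$-subgroup of $\Z_S^\times$, so each $\psi$ as above extends to $\Z_S^\times$.

Assume that $\psi$ is nontrivial on $\Z_\ell^\times$ for some $\ell\neq p$. Then $\ell\equiv1\pmod p$, so $\ell>p$ and $A$ has good reduction above $\ell$. Hence $\psi\circ\chi$, which factors through $G_{A,\{p\}}$, is unramified above $\ell$ \cite{ST}. But $\chi$ maps an inertia group above $\ell$ onto a subgroup of $\Z_\ell^\times$ of index at most $[K:\Q]<p$, and $\psi$ cannot vanish on such a subgroup. So every $\psi$ factors through $\Z_p^\times$. Since $\Hom(\Z_p^\times,\Z/p\Z)$ has dimension $1$, this again contradicts \eqref{eq:two}.
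\end{proof}

\section{CM elliptic curves with minimal image}\label{sec:CM}

By Theorem~\ref{thm:S}, only the $2$-adic image of a CM elliptic curve can be minimal. We finish by deciding when it behaves like the first example in Section~\ref{sub:ex}.

\begin{proof}[Proof of Proposition~\ref{prop:CM}]
Let $H=G_{E,\{2\}}$, and let $C=(k\otimes\Q_2)^\times\subseteq\GL_2(\Q_2)$. The group $H$ normalizes $C$, and $H\cap C$ is the image of $\Gal(\overline K/Kk)$. By Lemma~\ref{lem:dim}, the abelian pro-$2$ group $H\cap C$ has dimension $2$. If it is generated by two elements, then it is isomorphic to $\Z_2^2$, and so $-I\notin H$. This settles the case $k\subseteq K$, where $H\subseteq C$. Note that $K(\sqrt2)\neq K$, because $\det H=\Z_2^\times$.

Now suppose that $k\not\subseteq K$. Then $H\cap C$ has index $2$ in $H$. By minimality, $Kk$ is one of $K(\sqrt{-1})$, $K(\sqrt{-2})$ and $K(\sqrt2)$. An element $x\in H\setminus C$ has trace $0$, so $x^2=-\det(x)I$.

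In the first two cases, an element $a\in H$ of determinant $-1$ lies outside $C$, and so $a^2=I$. Choose $b\in H$ of determinant $5$ in the first case and $3$ in the second. Then $b\in C$ and $H=\langle a,b\rangle$. So $H\cap C=\langle b,aba\rangle$ has two generators, and $-I\notin H$.

In the third case, elements of determinants $3$ and $5$ lie outside $C$. Their squares are $-3I$ and $-5I$, and these generate all the scalars. So $-I\in H$.

To see that the third case occurs, take $K_0=\Q(\sqrt{-14})$ and a curve $E/K_0$ with $j(E)=-3375$. Here $k=\Q(\sqrt{-7})$, so $K_0k=K_0(\sqrt2)$. The image $H_0$ over $K_0$ has surjective determinant, and it is pro-$2$ because $2$ splits in $k$. Choose $x,y\in H_0$ with determinants $3$ and $5$. After multiplying $y$ by a suitable element of $H_0\cap C$ of determinant $1$, we may assume that no nonzero power of $xy$ is scalar. Then $\langle x,y\rangle$ contains the scalars and $xy$, so it has dimension $2$ and is open in $H_0$. It is minimal by Lemma~\ref{lem:frattini}, and its fixed field is the required number field $K$.
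\end{proof}

\end{document}
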